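\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\x}{\mathbf x}
\newcommand{\mP}{\mathsf P}
\newcommand{\mR}{\mathsf R}
\newcommand{\mM}{\mathsf M}
\newcommand{\mS}{\mathsf S}
\newcommand{\Mr}{\mathsf M^{\mathrm r}}
\newcommand{\Sr}{\mathsf S^{\mathrm r}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\cT}{\mathcal T}
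\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\aut}{aut}

\begin{document}

\title{Plethysms and operads by counting morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, uniform proof of Cebrian's theorem that the bialgebras dual to various kinds of plethysm are the homotopy cardinalities of the incidence bialgebras of bar constructions of operads obtained from the $\cT$-construction. We compute cardinalities by summing over all objects of a groupoid, each weighted by the reciprocal of the number of morphisms leaving it. This weight is multiplicative on two-level trees, and the theorem then reduces to the distributive law. The argument covers all the cases at once, and applies to series whose variables are indexed by the arrows of any locally finite category.
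\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

P\'olya's plethysm \cite{Polya} composes two power series $F$ and $G$ in $x_1,x_2,\dots$, without constant term, by the rule
\[
G\circledast F=G(F_1,F_2,\dots),\qquad F_k=F(x_k,x_{2k},\dots).
\]
Write $F=\sum_\lambda A_\lambda(F)\,\x^\lambda/\aut(\lambda)$, where $\aut(\lambda)=\prod_k k!^{\lambda_k}\lambda_k!$. Each coefficient of $G\circledast F$ is a polynomial in the coefficients of $F$ and $G$. These polynomials define a comultiplication on $\Q[\{A_\lambda\}_\lambda]$, and the result is the \emph{plethystic bialgebra} $\cP$. Its one-variable counterpart is the Fa\`a di Bruno bialgebra $\cF$.

The search for combinatorial models of these bialgebras goes back to Joyal \cite{Joyal}, who obtained $\cF$ from surjections. Nava and Rota \cite{NR} modelled plethysm by partitions, Bergeron \cite{Bergeron} used permutations, and Nava \cite{Nava} studied the associated incidence coalgebras. M\'endez and Nava \cite{MN} allowed the variables to be indexed by a monoid, and Brouder, Frabetti and Krattenthaler \cite{BFK} treated composition with noncommuting coefficients. More recently, G\'alvez, Kock and Tonks \cite{GKT1,GKT2} attached incidence bialgebras to a wide class of simplicial groupoids. Kock and Weber \cite{KW} applied their theory to the bar construction of an operad, and Cebrian \cite{Ceb1} obtained $\cP$ from a simplicial groupoid $T\mathbf S$ built from surjections.

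In \cite{Ceb2}, Cebrian brought these models together through his $\cT$-construction, which extends a construction of Giraudo \cite{Giraudo}. His main result says that \emph{$\cP$ is the homotopy cardinality of the incidence bialgebra of the bar construction of $\cT_{\Sr}\Sym$, and that fourteen related bialgebras arise in the same way}. They are listed in Corollary~\ref{cor:all} below. For a monoid, his proof expands both comultiplications and matches the coefficients: one side counts placements of multisets of exponent vectors in a grid, and the other counts isomorphisms between faces of simplices. The case of $\cP$ is reduced to \cite{Ceb1} by an equivalence with $T\mathbf S$. One noncommutative case is computed separately, and most of the remaining ones are left as analogous.

Our proof needs no placements and no comparison with $T\mathbf S$. Let $\nu(a)$ be the number of morphisms leaving an object $a$ of a groupoid. The cardinality of a finite groupoid is the sum of $1/\nu(a)$ over \emph{all} its objects. A two-level tree with root $q$ and upper operations $q_1,\dots,q_k$ has
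\[
\nu(q_1,\dots,q_k;q)=\nu(q_1)\cdots\nu(q_k)\,\nu(q).
\]
So the weighted sum over all trees with root $q$ is a product of $k$ series. In the $\cT$-construction $q$ is a list of indices $(m_1,\dots,m_k)$, and this product is $F_{m_1}\cdots F_{m_k}$ for the generic series $F$. That is exactly what plethysm substitutes for the monomial $x_{m_1}\cdots x_{m_k}$.

The ingredients have known sources. The formula for cardinality in terms of $\nu$ is standard; see Weinstein \cite[Proposition~2.2]{Weinstein}. Summing over two-level trees according to their root is the idea behind the Fa\`a di Bruno formula for Green functions of \cite{GKT0} and \cite{KW}, which is the closest precedent for our argument. A formula of that kind for $T\mathbf S$ is in \cite[\S6]{Ceb1}. The generic series comes from \cite{BFK} and is used on the algebraic side in \cite[\S3]{Ceb1}. What we add is that, with the weights $1/\nu$ and a monomial recording each operation, this one summation proves the whole theorem. We do not revisit the $\cT$-construction for arbitrary strong monads or the equivalence with $T\mathbf S$, as neither is needed. The only result we quote is the general fact, stated in Subsection~\ref{sub:inc}, that the incidence formulas define a bialgebra.

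Section~\ref{sec:operads} fixes the definitions of operad and bar construction. Section~\ref{sec:inc} computes the incidence comultiplication of an operad, and Section~\ref{sec:T} writes out the $\cT$-construction. In Section~\ref{sec:main} we prove the theorem and read off its special cases.

\subsection*{List of notations}

\begin{tabular}{rl}
$\mM$, $\mS$ & lists, without and with permutations\\
$\Mr$, $\Sr$ & the same, for nonempty lists\\
$Q_1$, $Q_2$ & operations and two-level trees of an operad $Q$\\
$\cB^{\mR}Q$ & bar construction of $Q$ over the monad $\mR$\\
$E_b$ & homotopy fiber of $E\to B$ over $b$\\
$\nu(a)$ & number of morphisms with source $a$\\
$w(q)$ & the element $\delta_q/\nu(q)$ of the incidence bialgebra\\
$\cT_{\mP}C$ & operad of lists of arrows of $C$ with a common target\\
$\cP_C$ & plethystic bialgebra of $C$
\end{tabular}

\section{Lists and operads}\label{sec:operads}

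\subsection{Operads over a list monad}

For a groupoid $E$, put $\mM E=\coprod_{k\ge0}E^k$. The groupoid $\mS E$ has the same objects, and a morphism $(a_1,\dots,a_k)\to(b_1,\dots,b_k)$ in it is a permutation $\pi$ together with morphisms $a_i\to b_{\pi i}$. Discarding the empty list gives $\Mr E$ and $\Sr E$. All four constructions are monads under concatenation. Throughout the paper we fix one of the pairs
\[
(\mP,\mR)=(\Sr,\mS),\qquad(\Mr,\mS),\qquad(\Mr,\mM).
\]
In each case $\mP E$ is a subgroupoid of $\mR E$. Fiber products are strict.

\begin{definition}[cf.\ \cite{Leinster}]
A \emph{$\mP$-operad} $Q$ with set of colors $I$ is a groupoid $Q_1$ of operations together with functors
\[
s\colon Q_1\to\mP I,\qquad t\colon Q_1\to I,\qquad e\colon I\to Q_1,\qquad
\gamma\colon Q_2:=\mP Q_1\times_{\mP I}Q_1\to Q_1,
\]
giving inputs, output, units and composition. The usual operad axioms are required to hold strictly, on objects and on morphisms.
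\end{definition}

An object of $Q_2$ is a two-level tree $z=(q_1,\dots,q_k;q)$ with $s(q)=(tq_1,\dots,tq_k)$, and we write $\gamma z=q\circ(q_1,\dots,q_k)$. A morphism out of $z$ consists of a morphism $f$ out of $q$ and a morphism out of each $q_i$. These can be chosen freely, and there is no further choice, because the permutation of the list $(q_1,\dots,q_k)$ must be that of $s(f)$. Writing $\nu(a)$ for the number of morphisms with source $a$, we therefore have
\begin{equation}\label{eq:nu}
\nu(z)=\nu(q_1)\cdots\nu(q_k)\,\nu(q).
\end{equation}

\subsection{The bar construction}

Put $Q_0=I$ and $Q_{n+1}=\mP Q_n\times_{\mP I}Q_1$, so that $Q_n$ is the groupoid of trees with $n$ levels. The \emph{bar construction} $X=\cB^{\mR}Q$ is the simplicial groupoid of forests $X_n=\mR Q_n$. The face $d_0$ deletes the level farthest from the roots, $d_n$ deletes the root level, the inner faces compose adjacent levels, and the degeneracies insert levels of units. On a single tree $z=(q_1,\dots,q_k;q)$,
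\begin{equation}\label{eq:faces}
d_2z=(q_1,\dots,q_k),\qquad d_1z=q\circ(q_1,\dots,q_k),\qquad d_0z=q.
\end{equation}

\section{Cardinality and incidence bialgebras}\label{sec:inc}

The \emph{fiber} $E_b$ of a functor $p\colon E\to B$ is the groupoid of pairs $(a,\phi\colon pa\to b)$. A morphism $(a,\phi)\to(a',\phi')$ is a morphism $g\colon a\to a'$ with $\phi'\circ pg=\phi$. Since $g$ determines $\phi'$,
\begin{equation}\label{eq:fiber}
\nu(a,\phi)=\nu(a).
\end{equation}

\subsection{Homotopy cardinality}

Let $E$ be a groupoid with finitely many isomorphism classes, let $p\colon E\to B$ be a functor, and suppose that all automorphism groups in $E$ and $B$ are finite. The \emph{homotopy cardinalities} of $E$ and $p$ are \cite{BD,GKT2}
\[
|E|=\sum_{a\in\pi_0E}\frac1{|\Aut a|},\qquad
|p|=\sum_{b\in\pi_0B}\frac{|E_b|}{|\Aut b|}\,\delta_b .
\]
Here $|p|$ lies in the vector space $\Q_{\pi_0B}$ with basis the symbols $\delta_b$, one for each isomorphism class. Equivalent groupoids over $B$ have the same cardinality.

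In any groupoid, if $\nu(a)$ is finite then the class of $a$ contains $\nu(a)/|\Aut a|$ objects, all with the same value of $\nu$. Hence
\begin{equation}\label{eq:class}
\sum_{a'\cong a}\frac1{\nu(a')}=\frac1{|\Aut a|}.
\end{equation}

\begin{lemma}\label{lem:count}
If $E$ has finitely many morphisms, then $|p|=\sum_a\delta_{pa}/\nu(a)$, where $a$ runs over all objects of $E$.
\end{lemma}
\begin{proof}
The fiber $E_b$ has $|\Aut b|$ objects over each $a$ with $pa\cong b$. By \eqref{eq:class} and \eqref{eq:fiber}, it follows that $|E_b|=|\Aut b|\sum_{pa\cong b}1/\nu(a)$.
\end{proof}

\subsection{The incidence bialgebra of an operad}\label{sub:inc}

A simplicial groupoid $X$ is \emph{Segal} if each $X_n$ is the homotopy fiber product of $n$ copies of $X_1$ over $X_0$. It is \emph{CULF monoidal} if it is a simplicial monoid and, for each $n\ge0$, the fibers of the long-edge map $X_n\to X_1$ are multiplicative. This means that $(X_n)_u\times(X_n)_v\to(X_n)_{uv}$ is an equivalence and that the fiber over the unit is contractible. It is \emph{locally finite} if $X_1$ has finite automorphism groups and the fibers of $s_0\colon X_0\to X_1$ and $d_1\colon X_2\to X_1$ are equivalent to finite groupoids.

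By \cite[\S\S3, 5, 9]{GKT1} and \cite[\S7]{GKT2}, if $X$ has these three properties then $\Q_{\pi_0X_1}$ is a bialgebra with
\[
\delta_u\delta_v=\delta_{uv},\qquad
\Delta(\delta_u)=\big|(X_2)_u\xrightarrow{(d_2,d_0)}X_1\times X_1\big|,\qquad
\epsilon(\delta_u)=|(X_0)_u|.
\]
This is the \emph{homotopy cardinality of the incidence bialgebra} of $X$, and we denote it by $\cH(X)$.

Call a $\mP$-operad \emph{strictly locally finite} if, for every operation $\sigma$, the number $\nu(\sigma)$ is finite and only finitely many objects $z$ of $Q_2$ satisfy $\gamma z=\sigma$.

\begin{lemma}\label{lem:segal}
If $Q$ is strictly locally finite, then $X=\cB^{\mR}Q$ is Segal, CULF monoidal under concatenation, and locally finite.
\end{lemma}
\begin{proof}
Slicing forests and their morphisms into levels gives $X_n\cong X_1\times_{X_0}\dots\times_{X_0}X_1$. These are homotopy fiber products because $d_0=\mR t$ is an isofibration: a permutation of the outputs of a list of operations lifts to a permutation of the list.

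The long-edge map is $\mR$ applied to a functor $Q_n\to Q_1$. In its fiber over $(\sigma_1,\dots,\sigma_k)$, any object $(a,\phi)$ can be reordered so that $\phi$ has trivial permutation. A morphism between two such objects has trivial permutation too. So the fiber is equivalent to $\prod_i(Q_n)_{\sigma_i}$, and $X$ is CULF monoidal.

Each $\nu(\sigma)$ is finite, so $X_1$ has finite automorphism groups, and $(Q_0)_\sigma$ is the finite set of isomorphisms $e(t\sigma)\to\sigma$. The class of $\sigma$ has finitely many objects, each with finitely many preimages under $\gamma$. Hence $(Q_2)_\sigma$ has finitely many objects, and by \eqref{eq:nu} and \eqref{eq:fiber} finitely many morphisms.
\end{proof}

An isomorphism class in $X_1=\mR Q_1$ is a multiset (if $\mR=\mS$) or a word (if $\mR=\mM$) of classes of operations. So $\cH(X)$ is the free commutative, respectively free associative, algebra on the $\delta_q$ with $q\in\pi_0Q_1$. For each operation $q$ put
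\[
w(q)=\delta_q/\nu(q).
\]

\begin{proposition}\label{prop:delta}
Let $\sigma$ be an operation of a strictly locally finite $\mP$-operad $Q$. Then
\begin{equation}\label{eq:delta}
\frac{\Delta(\delta_\sigma)}{|\Aut\sigma|}
=\sum_{q\circ(q_1,\dots,q_k)\cong\sigma}w(q_1)\cdots w(q_k)\otimes w(q),
\end{equation}
where the sum runs over all objects of $Q_2$ with composite isomorphic to $\sigma$. Moreover, $\epsilon(\delta_\sigma)/|\Aut\sigma|$ is $1$ if $\sigma$ is isomorphic to a unit, and $0$ otherwise.
\end{proposition}
\begin{proof}
The fiber $(X_2)_\sigma=(Q_2)_\sigma$ has $|\Aut\sigma|$ objects over each tree $z$ with $\gamma z\cong\sigma$. By \eqref{eq:fiber} and Lemma~\ref{lem:count}, each of them contributes $\delta_{d_2z}\otimes\delta_{d_0z}/\nu(z)$ to $\Delta(\delta_\sigma)$. Now use \eqref{eq:nu} and \eqref{eq:faces}. Finally, $\epsilon(\delta_\sigma)$ is the number of isomorphisms $e(t\sigma)\to\sigma$.
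\end{proof}

\section{The $\cT$-construction for list monads}\label{sec:T}

We write out the definitions of \cite[\S\S3--4]{Ceb2} in the cases that the theorem concerns, and check directly that they give operads.

\subsection{Operads from categories}

Let $C$ be a category internal to groupoids, with a set $I$ of objects and a skeletal groupoid of arrows. In plain terms, $C$ is a category with a group $\Aut m$ for each arrow $m$, and with associative and unital homomorphisms $\Aut m\times\Aut n\to\Aut(mn)$, written $(g,h)\mapsto g\cdot h$. Here $mn$ means $n$ followed by $m$. We assume that $C$ is \emph{locally finite}: the groups are finite, and each arrow has finitely many factorizations $mn$. An ordinary category or monoid is given trivial groups.

Let $C^c$ be the groupoid of arrows with target $c$. The operad $Q=\cT_{\mP}C$ has colors $I$ and
\[
Q_1=\coprod_{c\in I}\mP(C^c).
\]
Thus an operation is a nonempty list $q=(m_1,\dots,m_k)$ of arrows with a common target. That target is its output, and the sources of the $m_i$ are its inputs. The units are the lists $(1_c)$. If $q_i=(n_{i1},\dots,n_{il_i})$, then
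\begin{equation}\label{eq:comp}
q\circ(q_1,\dots,q_k)=(m_1n_{11},\dots,m_1n_{1l_1},\ \dots,\ m_kn_{k1},\dots,m_kn_{kl_k}).
\end{equation}
A morphism out of this tree consists of a permutation $\pi$ of the indices $i$, permutations $\rho_i$ of the indices $j$, and elements $g_i\in\Aut m_i$ and $h_{ij}\in\Aut n_{ij}$. The permutations are trivial if $\mP=\Mr$. Its image under $\gamma$ has permutation $(i,j)\mapsto(\pi i,\rho_ij)$ and components $g_i\cdot h_{ij}$.

\begin{lemma}\label{lem:T}
$\cT_{\mP}C$ is a strictly locally finite $\mP$-operad.
\end{lemma}
\begin{proof}
Composition is a functor because the maps $(g,h)\mapsto g\cdot h$ are homomorphisms. Both ways of composing a three-level tree give the list of the products $m_in_{ij}p_{ijr}$ in lexicographic order. On morphisms, both give the permutation $(i,j,r)\mapsto(\pi i,\rho_ij,\tau_{ij}r)$ with components $g_i\cdot h_{ij}\cdot f_{ijr}$, where $p$, $\tau$ and $f$ denote the data on the third level. The unit laws are those of $C$.

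We have $\nu(q)\le k!\prod_i|\Aut m_i|$. A tree with composite $\sigma$ is determined by a cut of the list $\sigma$ into nonempty blocks and a factorization of each entry, so there are finitely many.
\end{proof}

Put $\Lambda=\pi_0Q_1$. Its elements are the nonempty multisets (if $\mP=\Sr$) or words (if $\mP=\Mr$) of arrows with a common target. Let $\lambda_m$ be the number of occurrences of $m$ in $\lambda$. An automorphism of a list is an automorphism of each entry together with, if $\mP=\Sr$, a permutation of equal entries. So an operation of class $\lambda$ has $\aut(\lambda)$ automorphisms, where
\begin{equation}\label{eq:aut}
\aut(\lambda)=\prod_m|\Aut m|^{\lambda_m}\,\lambda_m!\quad(\mP=\Sr),\qquad
\aut(\lambda)=\prod_m|\Aut m|^{\lambda_m}\quad(\mP=\Mr).
\end{equation}

\subsection{Categories from operads}\label{sub:cats}

For an operad $O$, the operad $\cT_{\mP}O$ is defined by applying $\cT_{\mP}$ to the following category. Its arrows $b\to c$ are the operations of $O$ with output $c$ and all inputs equal to $b$, and they compose by $mn=m\circ(n,\dots,n)$.

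We need this only for the operads $\Sym_I$ and $\Ass_I$, with $I$ finite. Their groupoids of operations are $\Sr I\times I$ and $\Mr I\times I$, respectively, and we drop the subscript when $|I|=1$. For a monoid $Y$, possibly with groups, let $Y_I$ be the category with objects $I$ and a copy of $Y$ as the arrows between any two objects. It is locally finite if $Y$ is.

In $\Sym_I$ and $\Ass_I$ there is one arrow $b\to c$ of each arity $k\ge1$, and composition multiplies arities. So the category of $\Ass_I$ is $\N^+_I$, where $\N^+$ is the multiplicative monoid of positive integers. The category of $\Sym_I$ is $\BB_I$, where $\BB$ is the same monoid with $\Aut k=\mathfrak S_k$. The map $\mathfrak S_k\times\mathfrak S_l\to\mathfrak S_{kl}$ is the product action on the lexicographically ordered $k\times l$ grid, which is associative and unital. Writing $\one$ for the trivial monoid, we obtain
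\begin{equation}\label{eq:operads}
\cT_{\mP}\Sym_I=\cT_{\mP}\BB_I,\qquad
\cT_{\mP}\Ass_I=\cT_{\mP}\N^+_I,\qquad
\Sym_I=\cT_{\Sr}\one_I,\qquad
\Ass_I=\cT_{\Mr}\one_I .
\end{equation}
The last two identities hold because a list of arrows of $\one_I$ with a given target is just a list of colors.

\section{Plethystic bialgebras from operads}\label{sec:main}

\subsection{Plethysm over a category}

Take a variable $x_m$ for each arrow $m$ of $C$. The variables commute with each other if $\mP=\Sr$, and are noncommuting if $\mP=\Mr$. Coefficients lie in a $\Q$-algebra $K$, required to be commutative if $\mR=\mS$, and they commute with the variables. For a list $q=(m_1,\dots,m_k)$ of class $\lambda$, put $\x^q=\x^\lambda=x_{m_1}\cdots x_{m_k}$. A \emph{series} is a formal sum
\[
F=\sum_{\lambda\in\Lambda}A_\lambda(F)\,\frac{\x^\lambda}{\aut(\lambda)},\qquad A_\lambda(F)\in K.
\]
Let $F^b$ be the part of $F$ involving the arrows with target $b$. For $m\colon b\to c$, let $F_m$ be the result of replacing each $x_n$ by $x_{mn}$ in $F^b$. \emph{Plethystic substitution} is
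\[
G\circledast F=\sum_{\lambda=(m_1,\dots,m_k)\in\Lambda}\frac{A_\lambda(G)}{\aut(\lambda)}\,F_{m_1}\cdots F_{m_k}.
\]
Each coefficient here is a finite sum, by Lemma~\ref{lem:T}.

\begin{definition}
The \emph{plethystic bialgebra} $\cP_C$ is the free commutative (if $\mR=\mS$) or free associative (if $\mR=\mM$) $\Q$-algebra on the symbols $A_\lambda$, $\lambda\in\Lambda$. Its comultiplication and counit are the algebra homomorphisms such that
\[
\Delta(A_\lambda)(F,G)=A_\lambda(G\circledast F),\qquad
\epsilon(A_\lambda)=A_\lambda\Big(\sum_{c\in I}x_{1_c}\Big)
\]
for all $K$, $F$ and $G$, where $(p\otimes p')(F,G)=p'(G)\,p(F)$.
\end{definition}

Let $U=\sum_\lambda A_\lambda\,\x^\lambda/\aut(\lambda)$ be the generic series, with coefficients in $\cP_C$. If we let $\Delta$, $\epsilon$ and $\otimes$ act on coefficients, the definition says that
\begin{equation}\label{eq:generic}
\Delta U=\sum_{\lambda=(m_1,\dots,m_k)\in\Lambda}U_{m_1}\cdots U_{m_k}\otimes\frac{A_\lambda}{\aut(\lambda)},
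\qquad
\epsilon U=\sum_{c\in I}x_{1_c}.
\end{equation}
Indeed, the first sum evaluates at $(F,G)$ to $G\circledast F$, and an element of $\cP_C\otimes\cP_C$ is determined by its values, being its own value at $(U\otimes1,1\otimes U)$. When $\mR=\mS$ the values for $K=\Q$ already suffice, since $\Q$ is infinite.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every locally finite $C$ and each of the three pairs $(\mP,\mR)$, the assignment $A_\lambda\mapsto\delta_\lambda$ is an isomorphism of bialgebras
\[
\cP_C\;\cong\;\cH(\cB^{\mR}\cT_{\mP}C).
\]
\end{theorem}
\begin{proof}
Both algebras are free on $\Lambda$, so we may identify them. We must show that the incidence comultiplication and counit satisfy \eqref{eq:generic}. By \eqref{eq:class} and \eqref{eq:aut}, the generic series is a sum over all operations:
\[
U=\sum_qw(q)\,\x^q .
\]
Write $mq$ for the list obtained by composing $m$ with each entry of $q$. Then $U_m=\sum_qw(q)\,\x^{mq}$, summed over the operations whose output is the source of $m$. For $q=(m_1,\dots,m_k)$, formula \eqref{eq:comp} gives
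\[
\x^{q\circ(q_1,\dots,q_k)}=\x^{m_1q_1}\cdots\x^{m_kq_k}.
\]
Multiply \eqref{eq:delta} by $\x^\sigma$ and sum over $\sigma\in\Lambda$. Every two-level tree occurs exactly once, so
\begin{align*}
\Delta U
&=\sum_{q=(m_1,\dots,m_k)}\ \sum_{q_1,\dots,q_k}w(q_1)\x^{m_1q_1}\cdots w(q_k)\x^{m_kq_k}\otimes w(q)\\
&=\sum_{q=(m_1,\dots,m_k)}U_{m_1}\cdots U_{m_k}\otimes w(q).
\end{align*}
The product $U_{m_1}\cdots U_{m_k}$ depends only on the class $\lambda$ of $q$: if $\mP=\Mr$ the class has one element, and if $\mP=\Sr$ the factors commute. By \eqref{eq:class}, the sum of $w(q)$ over that class is $\delta_\lambda/\aut(\lambda)$. This gives the first equation of \eqref{eq:generic}. The second is the last assertion of Proposition~\ref{prop:delta}.
\end{proof}

In particular $\cP_C$ is coassociative in all three cases, including that of noncommuting coefficients.

\subsection{The classical case and its variations}

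Take $C=Y_I$. In the component $F^c$ of a series, write $x_{b,k}$ for the variable of the arrow $k\colon b\to c$. A series is then an $I$-tuple of series in the variables $x_{b,k}$, with $b\in I$ and $k\in Y$. The operation $G\circledast F$ performs in each $G^c$ the substitution
\[
x_{b,k}\longmapsto F^b(x_{a,kl}\mid a\in I,\ l\in Y).
\]
For $Y=\one$ this is ordinary composition in $|I|$ variables. For $Y=\BB$ or $\N^+$ it is P\'olya's plethysm in $|I|$ sets of variables. For $|I|=1$ and a locally finite monoid $Y$ it is the $Y$-plethysm of \cite{MN}.

The symmetry factors \eqref{eq:aut} are the customary ones. For $Y=\BB$ they are $\prod_{b,k}k!^{\lambda_{b,k}}\lambda_{b,k}!$ when the variables commute, and $\omega_1!\cdots\omega_n!$ for a word $x_{\omega_1}\cdots x_{\omega_n}$ when they do not. For a monoid with trivial groups they are $\prod_{b,k}\lambda_{b,k}!$ and $1$, respectively. Thus the bialgebras defined in \cite[\S5]{Ceb2} are instances of $\cP_C$, and Theorem~\ref{thm:main} together with \eqref{eq:operads} gives all the identifications stated there.

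\begin{corollary}[Cebrian]\label{cor:all}
Each bialgebra in the following table is isomorphic to $\cH(\cB^{\mR}Q)$, where $Q$ is the operad of its row and $(\mP,\mR)$ is the pair of its column.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll|ccc}
$C$ & $Q=\cT_{\mP}C$ & $(\Sr,\mS)$ & $(\Mr,\mS)$ & $(\Mr,\mM)$\\ \hline
$\one$ & $\Sym$ or $\Ass$ & $\cF$ & $\cF_{\mathrm{ord}}$ & $\cF^{\mathrm{nc}}$\\
$\one_I$ & $\Sym_I$ or $\Ass_I$ & $\cF^{n}$ & $\cF^{\langle n\rangle}$ & $\cF^{\langle n\rangle,\mathrm{nc}}$\\
$\BB$ & $\cT_{\mP}\Sym$ & $\cP$ & $\cP^{\diamondsuit}$ & $\cP^{\diamondsuit,\mathrm{nc}}$\\
$\BB_I$ & $\cT_{\mP}\Sym_I$ & $\cP^{n}$ & & \\
$\N^+$ & $\cT_{\mP}\Ass$ & $\cP_{\mathrm{exp}}$ & $\cP^{\diamondsuit}_{\mathrm{lin}}$ & $\cP^{\diamondsuit,\mathrm{nc}}_{\mathrm{lin}}$\\
$\N^+_I$ & $\cT_{\mP}\Ass_I$ & $\cP^{n}_{\mathrm{exp}}$ & & \\
$Y$ & $\cT_{\mP}Y$ & $\cP^{Y}$ & &
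\end{tabular}
\end{center}
Here $n=|I|$, $Y$ is any locally finite monoid, and the names are those of \cite{Ceb2}. In the first two rows the symmetric operad goes with $\mP=\Sr$ and the associative one with $\mP=\Mr$.
\end{corollary}

In the first column everything commutes, in the second only the coefficients do, and in the third neither variables nor coefficients do. The theorem applies equally to the blank entries, which have no name in \cite{Ceb2}.

\begin{remark}
In \cite{Ceb2} the bar construction is often written over $\Sr$ or $\Mr$ rather than over $\mS$ or $\mM$. This omits only the empty forest, which is the unit of the algebra. With that convention, our isomorphism restricts to the spans of the nonconstant monomials, and one adjoins the unit afterwards.
\end{remark}

\begin{example}
Let $Q=\cT_{\Sr}\Sym$ and $\sigma=(2,2)$, which corresponds to $x_2^2$ and has $8$ automorphisms. There are six trees with composite $\sigma$:
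\begin{gather*}
(1)\circ\big((2,2)\big),\qquad (2)\circ\big((1,1)\big),\qquad (1,1)\circ\big((2),(2)\big),\\
(1,2)\circ\big((2),(1)\big),\qquad (2,1)\circ\big((1),(2)\big),\qquad (2,2)\circ\big((1),(1)\big).
\end{gather*}
By \eqref{eq:nu}, the second has $\nu=4$ and the others have $\nu=8$. Indexing the generators of $\cP$ by monomials, we read off from \eqref{eq:delta} that
\[
\Delta(A_{x_2^2})=A_{x_2^2}\otimes A_{x_1}+2A_{x_1^2}\otimes A_{x_2}+A_{x_2}^2\otimes A_{x_1^2}
+2A_{x_1}A_{x_2}\otimes A_{x_1x_2}+A_{x_1}^2\otimes A_{x_2^2}.
\]
\end{example}

\end{document}
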